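\documentclass[prb,aps,10pt,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Heating gap and cubic critical heating in inhomogeneous Floquet systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the total energy grows in periodically driven inhomogeneous conformal field theory in 1+1 dimensions, keeping the conformal anomaly and allowing any initial state with a continuous energy density. We prove that there is a heating gap: The energy grows either exponentially or at most as the cube of the number $n$ of cycles. At a generic phase transition it grows exactly as $n^3$, in place of the $n^2$ known from $\mathfrak{sl}(2)$ drives, with an explicit coefficient that is proportional to the central charge and independent of the state. We also obtain the universal crossover function near such a transition, and the growth law of every analytic drive whose circle map has periodic points. Finally, we show that a system can heat up without periodic points. Among analytic two-step drives, only the $\mathfrak{sl}(2)$ ones escape this, and for generic smooth ones the energy can outgrow any prescribed $o(n^3)$ sequence along a subsequence of times.
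\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}

A periodically driven many-body system does not conserve energy, and the speed at which it absorbs energy decides whether the drive can be used to engineer states of matter. Generic interacting systems are expected to heat up indefinitely \cite{DR,LDM}, a process that can be halted by localization \cite{PPHA} or delayed by fast driving \cite{ARH}. Exact growth laws, however, are rare.

Such laws are available in inhomogeneous conformal field theory (CFT) in 1+1 dimensions. For drives within an $\mathfrak{sl}(2)$ subalgebra of the Virasoro algebra, the energy after $n$ cycles is bounded, quadratic, or exponential in $n$, depending on whether a M\"obius transformation is elliptic, parabolic, or hyperbolic \cite{WW,FGVW1,LCTTNC,WFVG}. This picture also underlies recent work on a quantum processor \cite{MLM}. Lapierre and Moosavi \cite{LM} and Fan, Gu, Vishwanath, and Wen \cite{FGVW2} passed to general smooth deformations, where the M\"obius transformation becomes a diffeomorphism of the circle. They identified heating with the presence of periodic points and nonheating with their absence. Circle maps play the same role for cavities with a vibrating wall \cite{LP,Petrov,Martin}.

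Three questions remain. The heating rate in \cite{LM} was derived with the anomalous Schwarzian term set aside, and \cite{FGVW2} notes that the ground state needs special care, so is the growth law the same in all states? What is this law at a phase transition? And is the energy really bounded without periodic points? We answer all three. The answers to the last two differ from those for $\mathfrak{sl}(2)$.

We consider a unitary CFT with central charge $c>0$ on a circle of length $2\pi$. The main example is the two-step drive of \cite{LM},
\begin{equation}
\label{drive}
U_F=\ee^{-\ii H_1t_1}\ee^{-\ii H_2t_2},\qquad
H_j=\int\dd x\,v_j(x)\bigl[T_+(x)+T_-(x)\bigr],
\end{equation}
where $v_j>0$ are smooth, $t_j\in\mathbb{R}$, and $T_\pm$ are the chiral components of the energy-momentum tensor. Integrals without limits run over the circle. Circle diffeomorphisms are smooth, orientation preserving, and lifted to $\mathbb{R}$, and we write
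\begin{equation}
NF=\frac{F''}{F'},\quad SF=(NF)'-\tfrac12(NF)^2,\quad
F^*\cT=F'^2\,\cT\circ F-\frac{c}{24\pi}SF,\quad
F_*w=(wF')\circ F^{-1}.
\end{equation}

Only two facts about CFT are needed. First, every $F$ is implemented by a unitary operator that maps $T_\pm$ to $F^*T_\pm$ \cite{GW,FH,GLM}. In particular \cite{LM},
\begin{equation}
\label{fpm}
U_F^{-1}T_\pm U_F=f_\pm^*T_\pm,\qquad f_\pm=\phi_2^{\mp t_2}\circ\phi_1^{\mp t_1},
\end{equation}
where $\phi_j^t$ is the flow of $v_j\partial_x$. Second, $\int\dd x\,T_\pm\ge-c/24$.

We treat one component at a time and write $f$ for $f_+$ or $f_-$. A \emph{state} is any pure or mixed state of finite energy whose profile $\cT_0(x)=\langle T_\pm(x)\rangle$ is continuous. Ground states, thermal states, and finite superpositions of energy eigenstates are examples. The profile and the energy after $n$ cycles are
\begin{equation}
\cT_n=(f^n)^*\cT_0,\qquad E_n=\int\dd x\,w(x)\cT_n(x),
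\end{equation}
where $w>0$ is any smooth weight. For $w=v_1$ the two chiral energies add up to $\langle H_1\rangle$. Both are bounded below, so the faster one governs the sum. We call the state \emph{stationary} if $\cT_1=\cT_0$, in which case $E_n$ is constant.

Our results are stated in Sec.~\ref{Sec:Summary}, and the tools are collected in Sec.~\ref{Sec:Tools}. We prove the heating gap in Sec.~\ref{Sec:Gap}, derive the critical growth laws in Sec.~\ref{Sec:Critical}, and apply them to the phase diagrams of \eqref{drive} in Sec.~\ref{Sec:TwoStep}. Section~\ref{Sec:Conclusion} concludes. The remaining proofs and an explicit example are in Appendices~\ref{App:Properties}--\ref{App:Defect}.

\section{Approach and summary of results}
\label{Sec:Summary}

The idea is to use positivity of the energy to remove the state from the problem. What is left is the geometric quantity
\begin{equation}
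A_n=\int\dd x\,\Bigl[(f^n)'(x)^2+\tfrac14Nf^n(x)^2\Bigr].
\end{equation}
Its first term is the classical blueshift and its second term comes from the anomaly. Theorems~\ref{T1}--\ref{T3} hold for any $f$, and so they also cover multistep and continuous periodic drives.

Periodic points exist exactly when the rotation number $\rho=\lim_{n\to\infty}f^n(x)/(2\pi n)$ is rational. For $\rho=\ell/p$ in lowest terms we set
\begin{equation}
g=f^p-2\pi\ell,\qquad\varphi(x)=g(x)-x,\qquad\lambda=\max\{g'(x):\varphi(x)=0\}.
\end{equation}
Constants $C$ never depend on $n$, and $E_n\asymp a_n$ means $a_n/C-C\le E_n\le Ca_n$.

\begin{theorem}[Heating gap]
\label{T1}
In every nonstationary state, $E_n\asymp A_n$, and the following hold.
\begin{enumerate}[nosep,label=\textnormal{(\alph*)}]
\item If $f$ has periodic points and $\lambda>1$, then $E_n\asymp\lambda^{n/p}$.
\item If $f$ has periodic points and $\lambda\le1$, then $E_n=O(n^3)$.
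\item If $f$ has no periodic points, then $E_n=o(n^3)$.
\item $E_n$ is bounded if and only if $f$ is conjugate to a rotation by a $C^1$ diffeomorphism $h$ with $h''\in L^2$.
\end{enumerate}
\end{theorem}

The rate per cycle in (a) is $p^{-1}\log\lambda$, as suggested by the Doppler argument for cavities \cite{Petrov,Martin}. The heating rate in \cite{LM} is twice as large and describes the height of the energy peaks.

Next, let $\lambda\le1$ and suppose that all zeros of $\varphi$ have finite order, which is automatic if $f$ is analytic and $g\ne\id$. The zeros cut the circle into finitely many open arcs $I$. In each arc, the orbits $y_j=g^j(y)$ run from one end $\alpha_I$ to the other end $\omega_I$. Since $\lambda\le1$, we have $|\varphi(x)|\sim a_I|x-\alpha_I|^{k_I+1}$ near $\alpha_I$, with $a_I>0$ and an integer $k_I\ge1$. With $d_j=(g^j)'(y)$ and $\delta_j=|y_{j+1}-y_j|$, define
\begin{equation}
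\label{K}
X(y)=\lim_{j\to-\infty}\frac{\delta_j}{d_j}>0,\qquad
\mu(y)=\sum_{j\in\mathbb{Z}}Ng(y_j)\,d_j,\qquad
K_I=\int_J\dd y\,X(y)\mu(y)^2,
\end{equation}
where $J\subset I$ is the closed interval between any point and its image under $g$.

\begin{theorem}[Critical growth laws]
\label{T2}
Under these assumptions $A_n\asymp n^\gamma$, and hence $E_n\asymp n^\gamma$ in every nonstationary state, where
\begin{equation}
\gamma=\max_I\gamma_I,\qquad
\gamma_I=\begin{cases}2+1/k_I&\text{if }K_I>0,\\1+1/k_I&\text{if }K_I=0.\end{cases}
\end{equation}
If $\gamma=2+1/k$ for some $k\ge1$, then in every state
\begin{equation}
\label{exact}
E_{pn}\sim\frac{c}{48\pi}\,\frac{(kn)^{2+1/k}}{2k+1}\sum_{I:\,\gamma_I=\gamma}w(\alpha_I)\,a_I^{1/k}K_I.
\end{equation}
\end{theorem}

We say that $f$ is at a \emph{regular transition} if it has exactly one periodic orbit, $g'=1$ and $g''\ne0$ on this orbit, and some $K_I>0$. Then \eqref{exact} is the cubic law
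\begin{equation}
\label{cubic}
E_{pn}\sim\kappa n^3,\qquad\kappa=\frac{c}{288\pi}\sum_Iw(\alpha_I)\,|g''(\alpha_I)|\,K_I>0.
\end{equation}
It extends to a window on both sides of the transition.

\begin{theorem}[Crossover]
\label{T3}
Let $f_b$ depend smoothly on a parameter $b$ and be at a regular transition for $b=0$. Suppose that $\sigma=-2g''\partial_bg$, evaluated at $b=0$ on the periodic orbit, is nonzero. Fix a state and a real number $z^2>-\pi^2$. Then, for $b=z^2/(\sigma n^2)$,
\begin{equation}
\label{crossover}
\lim_{n\to\infty}\frac{E_{pn}}{\kappa n^3}=\frac{6(\sinh z-z)}{z^3}.
\end{equation}
\end{theorem}

Real $z$ corresponds to the heating side, where $|z|=\lim n\log\lambda$. Imaginary $z$ corresponds to the other side.

The last theorem shows that these phenomena occur for the drive \eqref{drive}. After changing the coordinate and rescaling $t_1$, we may assume $v_1=1$. The drive is of \emph{$\mathfrak{sl}(2)$ type} if $v_2=\beta_0+\beta_1\cos(mx+\theta)$, with $\beta_1=0$ allowed. For fixed $v_2$ and $t_1$, the set of $t_2$ with a given rational $\rho$ is called a \emph{tongue}. We write $\cN$ for the set of $t_2$ without periodic points, which is the nonheating phase of \cite{LM}. A set is \emph{residual} if it contains a countable intersection of open dense sets.

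\begin{theorem}[Two-step drives]
\label{T4}
Let $v_1=1$.
\begin{enumerate}[nosep,label=\textnormal{(\alph*)}]
\item Let $t_1/2\pi$ be Diophantine, which holds for almost all $t_1$. For a residual set of $v_2$ in the $C^\infty$ topology, both ends of every tongue are regular transitions. For such $v_2$, any state, and any sequence $1\le r_n=o(n^3)$, we have $\limsup E_n/r_n=\infty$ for an uncountable dense set of $t_2\in\cN$.
\item Let $v_2$ be analytic and not of $\mathfrak{sl}(2)$ type. For all but countably many $t_1$ and any state, $\limsup E_n/n=\infty$ for an uncountable dense set of $t_2\in\cN$.
\item If $v_2$ is of $\mathfrak{sl}(2)$ type, then $E_n$ is bounded for all $t_1$ and all $t_2\in\cN$.
\end{enumerate}
In (a) and (b), these dense sets can be taken residual in $\overline{\cN}$, and $\lambda>1$ on an open dense set of $t_2\in\mathbb{R}$.
\end{theorem}

By part (a), the bounds in Theorem~\ref{T1}(b,c) are both optimal. Part (b) applies, for instance, to Ex.~4 of \cite{LM}. Part (c) is known and is included for contrast.

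Several ingredients come from earlier work. The energy functional of Sec.~\ref{Sec:Form} and its lower bound appear in \cite{BFP,FH}. The first derivative $\Gamma_n=\max_x(f^n)'(x)$ has a gap between $n^2$ and exponential growth, found by Polterovich and Sodin \cite{PS}. Its asymptotics at tangent points, including the role of the Szekeres vector field $X$, were obtained in \cite{Borichev,DN}. Watanabe \cite{Watanabe} treated $\Gamma_n$ without periodic points, and we use both his bound and his category argument. The function $\mu$ is a form of the Mather invariant \cite{Yoccoz95}, which Eynard-Bontemps and Navas \cite{EN} related to linear growth of $\int|Nf^n|$. Glutsyuk and Rybnikov \cite{GR} showed, for other families of circle maps, that $\mathfrak{sl}(2)$ is exceptional with regard to open tongues. To our knowledge, the state independence, the cubic bound, Theorems~\ref{T2} and \ref{T3}, and Theorem~\ref{T4}(a,b) are new.

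\section{Main tools}
\label{Sec:Tools}

\subsection{Energy as a quadratic form}
\label{Sec:Form}

For a diffeomorphism $F$, let $u_F=\sqrt{F_*1}$. Then $\int u_F^{-2}=2\pi$, and every smooth positive function with this normalization is some $u_F$. Substituting $y=F(x)$ and using $\int SF=-\frac12\int(NF)^2$ gives
\begin{equation}
\label{Q}
\int F^*\cT=Q_\cT(u_F),\qquad
Q_\cT(u)=\int\Bigl[\frac{c}{12\pi}u'^2+\cT u^2\Bigr],\qquad
A_n=\|u_{f^n}\|^2,
\end{equation}
where $\|u\|^2=\int(u'^2+u^2)$ is the norm of the Sobolev space $H^1$. If $\cT$ is the profile of a state, then so is $F^*\cT$, and thus $Q_\cT(u_F)\ge-c/24$. By scaling,
\begin{equation}
\label{QEI}
Q_\cT(u)\ge-\frac{\pi c}{12}\Bigl(\int u^{-2}\Bigr)^{-1}\qquad\text{for all smooth }u>0.
\end{equation}

We need two consequences. First, choose $\epsilon>0$ with $\epsilon<w<1/\epsilon$ and insert $u^2=w-\epsilon$ and $u^2=1/\epsilon-w$. This gives
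\begin{equation}
\label{compare}
\epsilon\int\cT-C\le\int w\cT\le\frac1\epsilon\int\cT+C,
\end{equation}
with $C$ independent of the state. Second,
\begin{equation}
\label{Dirichlet}
Q_\cT(\chi)\ge0\qquad\text{for every real }\chi\in H^1\text{ that has a zero.}
\end{equation}
Indeed, $\chi(x_0)=0$ implies $\chi(x)^2\le C|x-x_0|$, so $\int\chi^{-2}=\infty$. Approximate $|\chi|$ in $H^1$ by smooth positive functions. By Fatou's lemma, the right-hand side of \eqref{QEI} then tends to zero.

\subsection{Properties of iterates}
\label{Sec:Iterates}

The chain rule gives
\begin{equation}
\label{cocycle}
Nf^n=\sum_{j=0}^{n-1}(Nf\circ f^j)\,(f^j)',\qquad
Sf^n=\sum_{j=0}^{n-1}(Sf\circ f^j)\,(f^j)'^2.
\end{equation}
We write $\eta_j=Ng(y_j)d_j$ and $\langle j\rangle=1+|j|$. The following properties are established in Appendix~\ref{App:Properties}.
\begin{enumerate}[label=\textnormal{(\roman*)},ref=\textnormal{(\roman*)}]
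\item\label{P1} $\Gamma_n/C\le A_n\le C\sum_{j=0}^n\Gamma_j$. The ratios $A_{n+1}/A_n$ and $\Gamma_{n+1}/\Gamma_n$ lie between $1/C$ and $C$.
\item\label{P2} If $g(y)\ne y$, then $|\log(\delta_j/d_j)-\log(\delta_i/d_i)|\le\|Ng\|_\infty|y_j-y_i|$ for all $i,j\in\mathbb{Z}$.
\item\label{P3} $\Gamma_{pn}\asymp\lambda^n$ if $\lambda>1$, $\Gamma_n=O(n^2)$ if $\lambda\le1$, and $\Gamma_n=o(n^2)$ if there are no periodic points.
\item\label{P4} In the setting of Theorem~\ref{T2}, drop the index $I$ and put $s=1+1/k$. Uniformly for $y\in J$,
\begin{equation}
\label{orbit}
\frac1{d_{-j}}\sim X(y)\,a^{1/k}(kj)^s\quad(j\to\infty),\qquad
|\eta_j|\le C\langle j\rangle^{-2}\quad(j\in\mathbb{Z}).
\end{equation}
For $j\ge0$, either $g'(\omega)=1$ and $d_j\langle j\rangle^{s'}$ lies between $1/C$ and $C$ for some $s'\in(1,2]$, or else $d_{j+1}/d_j\to g'(\omega)<1$.
\end{enumerate}

\subsection{Properties of the invariant $K$}
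\label{Sec:K}

Since $\sum_j\delta_j=|I|$, Property~\ref{P2} shows that the limit and the series in \eqref{K} converge uniformly on $J$ and that $X>0$. Shifting $j$ gives $X\circ g=g'X$ and $(\mu\circ g)g'=\mu$, so $K_I$ does not depend on $J$. It vanishes exactly when $\mu\equiv0$ on $I$. By \eqref{cocycle},
\begin{equation}
\label{mupm}
\mu=\mu_+-\mu_-,\qquad\mu_\pm=\lim_{j\to\infty}Ng^{\pm j}.
\end{equation}
Under a change of coordinate $H$,
\begin{equation}
\label{conj}
N(H\circ g^j\circ H^{-1})(H(y))\,H'(y)=NH(y_j)\,d_j+Ng^j(y)-NH(y).
\end{equation}
Since $d_j\to0$ as $|j|\to\infty$, it follows that $\mu\,\dd y$ transforms as a one-form. Being at a regular transition is therefore invariant under conjugation.

Physically, $K_I$ obstructs a local Floquet Hamiltonian. Suppose that $g$ is the time-one map of a smooth vector field $Y\partial_x$ and that $g'(\alpha)=g'(\omega)=1$. Then $Y(y_j)=d_jY(y)\ne0$, and $Y=Y'=0$ at both ends. Differentiating $Y\circ g=g'Y$ gives $Y\,Ng=Y'\circ g-Y'$. The series for $\mu$ telescopes to $Y\mu=Y'(\omega)-Y'(\alpha)=0$, so $K_I=0$. Parabolic $\mathfrak{sl}(2)$ drives are of this kind with $k_I=1$, and Theorem~\ref{T2} returns their known exponent $\gamma=2$.

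\section{Heating gap}
\label{Sec:Gap}

Here we prove Theorem~\ref{T1}. By \eqref{compare}, we may take $w=1$. With $u_n=u_{f^n}$, we then have
\begin{equation}
E_n=Q_{\cT_0}(u_n),\qquad E_{n+1}=Q_{\cT_1}(u_n).
\end{equation}
The first identity gives $E_n\le CA_n$. Moreover, $E_{n+1}=\int(f_*1)\cT_n+\mathrm{const}$, so \eqref{compare} gives $E_{n+1}\le CE_n+C'$.

Suppose that no bound $E_n\ge A_n/C-C$ holds. Then there are $n_l$ with $E_{n_l}<A_{n_l}/l-l$. Since the energy is bounded below, $A_{n_l}\to\infty$, and the unit vectors $\chi_l=u_{n_l}/\|u_{n_l}\|$ satisfy
\begin{equation}
Q_{\cT_0}(\chi_l)\to0,\qquad Q_{\cT_1}(\chi_l)\to0.
\end{equation}
Along a subsequence, $\chi_l$ converges to some $\chi$, weakly in $H^1$ and uniformly. The limit is nonzero, since otherwise $Q_{\cT_0}(\chi_l)\to c/12\pi$. It vanishes at some point $x_0$, since $\int u_n^{-2}=2\pi$ forces $\min u_n\le1$.

Weak lower semicontinuity gives $Q_{\cT_i}(\chi)\le0$ for $i=0,1$. By \eqref{Dirichlet}, $\chi$ therefore minimizes both forms among the functions vanishing at $x_0$. Away from $x_0$, it solves both Euler--Lagrange equations,
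\begin{equation}
\frac{c}{12\pi}\chi''=\cT_0\chi=\cT_1\chi.
\end{equation}
A nonzero solution has isolated zeros, so $\cT_0=\cT_1$ by continuity, and the state is stationary. This proves $E_n\asymp A_n$ for all other states.

Parts (a)--(c) now follow from Properties~\ref{P1} and \ref{P3}.

For (d) we use Herman's averaging argument \cite{Herman}. If $A_n$ is bounded, then so is $\|Nf^n\|_{L^2}$. Since $(f^n)'=1$ somewhere, it follows that $1/C\le(f^n)'\le C$ and $\|(f^n)''\|_{L^2}\le C$. The averages $h_n=n^{-1}\sum_{j=0}^{n-1}[f^j-f^j(0)]$ obey the same bounds. A subsequence thus converges in $C^1$ to a diffeomorphism $h$ with $h''\in L^2$. From $h_n\circ f-h_n=(f^n-\id)/n$ we get $h\circ f=h+2\pi\rho$. Conversely, given such an $h$, the function $(f^n)'=h'/(h'\circ f^n)$ is uniformly bounded, and $Nf^n=Nh-(Nh\circ f^n)(f^n)'$ is bounded in $L^2$. \qed

\section{Energy at phase transitions}
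\label{Sec:Critical}

We now prove Theorem~\ref{T2}. By Property~\ref{P1}, it suffices to study $A_{pn}$, which is a sum of nonnegative contributions from the arcs. Fix an arc $I$ and tile it by the intervals $g^j(J)$. Using \eqref{cocycle} and $\dd y_j=d_j\,\dd y$,
\begin{equation}
\label{tile}
\int_I(g^n)'^2=\sum_{j\in\mathbb{Z}}\int_J\dd y\,\frac{d_{j+n}^2}{d_j},\qquad
\int_Iw\,(Ng^n)^2=\sum_{j\in\mathbb{Z}}\int_J\dd y\,w(y_j)\frac{P_j^2}{d_j},\qquad
P_j=\sum_{i=j}^{j+n-1}\eta_i.
\end{equation}

Consider the first integral. The term $j=-n$ is at least $n^s/C$. By Property~\ref{P4}, the derivative $(g^n)'(y_j)=d_{j+n}/d_j$ is $O(n^s)$ for $-2n\le j<0$ and $O(1)$ for all other $j$. Since $\int_I(g^n)'=|I|$, we conclude that
\begin{equation}
\label{classical}
\int_I(g^n)'^2\asymp n^s.
\end{equation}

For the second integral we split the sum into three ranges and use Property~\ref{P4} in each.
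\begin{enumerate}
\item Let $j<-2n$ or $j\ge0$. Then $|P_j|\le C\min(\langle j\rangle^{-1},n\langle j\rangle^{-2})$. Unless $j\ge0$ and $g'(\omega)<1$, we also have $1/d_j\le C\langle j\rangle^2$, and these terms sum to $O(n)$. In the excepted case $|P_j|\le C\sum_{i\ge j}d_i\le Cd_j$, and the terms sum to $O(1)$.
\item Let $-2n\le j\le-n$. Then $|P_j|\le C/\langle j+n\rangle$ and $1/d_j\le Cn^s$. These terms sum to $O(n^s)$.
\item Let $-n<j<0$. Now $P_j$ misses only the two tails of the series for $\mu$, so $|P_j-\mu|\le C/|j|+C/(j+n)$. Again $1/d_j\le Cn^s$. Replacing $P_j^2$ by $\mu^2$ thus changes the sum by $O(n^s+\|\mu\|_\infty n^s\log n)$, with the norm taken on $J$.
\end{enumerate}
Altogether,
\begin{equation}
\label{mainsum}
\int_Iw\,(Ng^n)^2=\sum_{j=1}^{n-1}\int_J\dd y\,\frac{w(y_{-j})\mu(y)^2}{d_{-j}}+O\bigl(n^s+\|\mu\|_\infty n^s\log n\bigr).
\end{equation}
If $K_I=0$, this is $O(n^s)$. If $K_I>0$, then \eqref{orbit} and $\sum_{j<n}j^s\sim n^{s+1}/(s+1)$ give
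\begin{equation}
\label{anomalous}
\int_Iw\,(Ng^n)^2\sim w(\alpha)\,a^{1/k}K_I\,\frac{(kn)^{2+1/k}}{2k+1}.
\end{equation}
Taking $w=1$ and adding \eqref{classical}, the arc contributes $\asymp n^{\gamma_I}$ to $A_{pn}$. Hence $A_n\asymp n^\gamma$.

To obtain the coefficient, we integrate by parts:
\begin{equation}
E_{pn}=\int w\,(g^n)'^2\,\cT_0\circ g^n+\frac{c}{24\pi}\int w'\,Ng^n+\frac{c}{48\pi}\int w\,(Ng^n)^2.
\end{equation}
The first term is $O(n^2)$ by \eqref{classical}. The second is $O(n)$, since \eqref{cocycle} gives $\int|Ng^n|\le n\int|Ng|$. For $\gamma>2$ the third term dominates, and \eqref{anomalous} yields \eqref{exact}. \qed

The sum \eqref{mainsum} can be read in terms of creation followed by amplification, as in the cavity problem \cite{Petrov}. Take $k=1$. The initial energy is blueshifted by a factor of order $n^2$, and for $\mathfrak{sl}(2)$ drives nothing grows faster. When $K_I>0$, the anomaly in addition creates the same amount of radiation, $cK_I/48\pi$ in comoving units, in every period. The part created $j$ periods ago has been blueshifted by $w(\alpha)aj^2$, and summing over $j$ gives \eqref{cubic}. Near the transition, $j^2$ is replaced by $(2n/z)^2\sinh^2(zj/2n)$, which leads to Theorem~\ref{T3}. We prove this in Appendix~\ref{App:Crossover}.

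\section{Phase diagrams of two-step drives}
\label{Sec:TwoStep}

We turn to Theorem~\ref{T4}. Write $v=v_2$, $\phi=\phi_2$, $t=t_2$, and $R(x)=x+t_1$. We treat $f_t=\phi^t\circ R$. The other component is obtained by reversing the signs of both times. Part (c) is immediate: $f_t$ covers a M\"obius transformation, which is elliptic if there are no periodic points, so $f_t$ is smoothly conjugate to a rotation.

\subsection{Tongues}
\label{Sec:Tongues}

The map $t\mapsto f_t^p(x)$ is a bijection of $\mathbb{R}$ with positive derivative. For a given reduced fraction $\ell/p$, the equation
\begin{equation}
\label{B}
f_{B(x)}^p(x)=x+2\pi\ell
\end{equation}
therefore defines a smooth function $B$ on the circle. The tongue is $[\min B,\max B]$, and the periodic points of $f_t$ are the solutions of $B(x)=t$. Differentiating \eqref{B} shows that such a point has $g'=1$ exactly when $B'=0$, and that then $g''\ne0$ exactly when $B''\ne0$. At the upper end $t=\max B$ we have $g\ge\id$, so $g'=1$ at all periodic points.

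\subsection{Heating without periodic points}
\label{Sec:Baire}

Assume that $v$ is not of $\mathfrak{sl}(2)$ type, that $t_1/2\pi$ is irrational, and that the following holds for a sequence $r_n\ge1$:
\begin{quote}
($*$) For a dense set of rational numbers, the tongue has interior points and $A_n/r_n\to\infty$ at its upper end.
\end{quote}
We show that, in any given state, $\limsup E_n/r_n=\infty$ on a residual subset of $\overline{\cN}$.

The rotation number is continuous and nondecreasing in $t$, and it takes each irrational value exactly once \cite[Sec.~11.1]{KH}. Hence $\overline{\cN}$ consists of $\cN$ and the countably many ends of tongues, and it has no isolated points. Moreover, each neighborhood of a point of $\cN$ contains a whole tongue from ($*$). The upper ends in ($*$) are thus dense in $\overline{\cN}$, and $\overline{\cN}$ is nowhere dense. Since $A_n$ is continuous in $t$, the set
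\begin{equation}
\bigcap_{M\in\mathbb{N}}\ \bigcup_{n>M}\{t\in\overline{\cN}:A_n>Mr_n\}
\end{equation}
is residual in $\overline{\cN}$. It remains so after removing any countable set, and by Baire's theorem it is then uncountable and dense.

To apply Theorem~\ref{T1}, we check that the state is stationary for only countably many $t$. If it is stationary for $t$ and $t'$, then $\cT_0$ is invariant under $f_t\circ f_{t'}^{-1}=\phi^{t-t'}$. The times for which the flow preserves $\cT_0$ form a closed subgroup of $\mathbb{R}$. If there were uncountably many stationary $t$, then $\cT_0$ would be invariant under the whole flow and hence under $R$. It would then be constant, with $2\cT_0v'=(c/24\pi)v'''$. This forces $v$ to be of $\mathfrak{sl}(2)$ type, a contradiction.

Finally, the interiors of the tongues are dense in $\mathbb{R}$, and by Sard's theorem the regular values of $B$ are open and dense in each. At such a value all zeros of $\varphi$ are simple, so $\lambda>1$. This gives the last claim of Theorem~\ref{T4}.

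\subsection{Generic deformations}

Appendix~\ref{App:Generic} shows that, for Diophantine $t_1/2\pi$, a given end of a given tongue is a regular transition for an open dense set of $v$. Intersecting over the countably many ends gives a residual set. It contains no $v$ of $\mathfrak{sl}(2)$ type, by Sec.~\ref{Sec:K}. For $v$ in this set, every $B$ is nonconstant and $A_n\asymp n^3$ at every end. Thus ($*$) holds for all $r_n=o(n^3)$, which proves Theorem~\ref{T4}(a). An explicit regular transition, with $K$ in closed form, is given in Appendix~\ref{App:Defect}.

\subsection{Analytic deformations}

Let $v$ be analytic, and rescale $t$ so that $\int1/v=2\pi$. In the coordinate $y=\int_0^x\dd x'/v(x')$, the two generators are
\begin{equation}
V=v(x)\partial_x=\partial_y,\qquad D=\partial_x=\tilde v(y)\partial_y,
\end{equation}
which defines $\tilde v$. Let $v_{[l]}$ and $\tilde v_{[l]}$ be the Fourier coefficients of $v$ in $x$ and of $\tilde v$ in $y$.

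First, we show that if $v$ and $\tilde v$ are both trigonometric polynomials, then $v$ is of $\mathfrak{sl}(2)$ type. Let $m\ge1$ be the degree of $v$, and consider
\begin{equation}
W=[V,D]+\ii mV=(\ii mv-v')\partial_x=(\tilde v'+\ii m)\partial_y.
\end{equation}
By the last expression, the iterated commutators $\mathrm{ad}_V^jW$ span a finite-dimensional space. Suppose that $v_{[d]}\ne0$ for some $0<d<m$, and take the largest such $d$. Then $d$ is the highest frequency of $W$ in $x$. Since $[\ee^{\ii mx}\partial_x,\ee^{\ii lx}\partial_x]=\ii(l-m)\ee^{\ii(l+m)x}\partial_x$, the highest frequency of $\mathrm{ad}_V^jW$ is $d+jm$. This is unbounded, a contradiction. So $v$ contains only the frequencies $0$ and $\pm m$.

Second, fix integers $\ell$ and $p\ge1$, not necessarily coprime. Suppose that for uncountably many $t_1$ there is a $t$ with $f_t^p=\id+2\pi\ell$. The condition $f_t^p(0)=2\pi\ell$ defines an analytic function $t(t_1)$ on $\mathbb{R}$, with $t'<0$, $t(2\pi\ell/p)=0$, and $t(0)=2\pi\ell/p$. By the identity theorem, $f_{t(t_1)}^p=\id+2\pi\ell$ for all $t_1$. We differentiate this at $t_1=2\pi\ell/p$ in the coordinate $x$, and at $t_1=0$ in the coordinate $y$:
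\begin{equation}
p+t'(2\pi\ell/p)\sum_{j=1}^pv(x+2\pi j\ell/p)=0,\qquad
p\,t'(0)+\sum_{j=1}^p\tilde v(y+2\pi j\ell/p)=0.
\end{equation}
The $p$th Fourier coefficients of these identities give $v_{[p]}=\tilde v_{[p]}=0$.

Now let $v$ not be of $\mathfrak{sl}(2)$ type. By the first step, there are infinitely many $p$ with $v_{[p]}\ne0$ or $\tilde v_{[p]}\ne0$. The fractions with these denominators are dense. By the second step, for all but countably many $t_1$, all of them have nonconstant $B$. At the upper ends of their tongues, $g\ne\id$ is analytic and $\lambda=1$, so Theorem~\ref{T2} gives $A_n\asymp n^\gamma$ with $\gamma>1$. Thus ($*$) holds with $r_n=n$, which proves Theorem~\ref{T4}(b). \qed

\section{Concluding remarks}
\label{Sec:Conclusion}

We showed that the energy of an inhomogeneous Floquet CFT has the same growth law in all nonstationary states, and that no law lies between cubic and exponential growth. Two familiar features of $\mathfrak{sl}(2)$ drives turn out to be special. Their quadratic critical law relies on the vanishing of $K$, and it is generically replaced by a cubic law due to the conformal anomaly. Their nonheating phase generically becomes a nowhere dense set, inside which the energy is unbounded at a dense set of parameters.

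The second effect is delicate. A smooth circle diffeomorphism with Diophantine rotation number is smoothly conjugate to a rotation \cite{Herman,Yoccoz84}. By Theorem~\ref{T1}(d), heating without periodic points therefore requires a Liouville rotation number. The crossover \eqref{crossover}, on the other hand, needs only a detuning of order $n^{-2}$. It is the natural target for lattice studies, as long as the created excitations stay below the cutoff.

Some questions remain open. For a given analytic deformation, such as Ex.~4 of \cite{LM}, Theorem~\ref{T2} reduces the critical exponent to the convergent series \eqref{K}, but we have not shown that it is nonzero for that particular deformation. For tangent points of infinite order we have the bound $O(n^3)$ but no exact law. It would also be interesting to know whether a heating gap survives for quasiperiodic drives.

\appendix

\section{Proof of properties for iterates}
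\label{App:Properties}

\ref{P1} The Sobolev inequality gives $\Gamma_n=\max u_{f^n}^2\le CA_n$. In the other direction, $\int(f^j)'^2\le2\pi\Gamma_j$, and \eqref{cocycle} gives
\begin{equation}
\int(Nf^n)^2=-2\int Sf^n\le4\pi\|Sf\|_\infty\sum_{j=0}^{n-1}\Gamma_j.
\end{equation}
The bounds on the ratios follow from the chain rule for $f^{\pm1}\circ f^n$.

\ref{P2} We have $d_{j+1}/d_j=g'(y_j)$ and $\delta_{j+1}/\delta_j=g'(\zeta_j)$ for some $\zeta_j$ between $y_j$ and $y_{j+1}$. So $\log(\delta_j/d_j)$ changes by at most $\|Ng\|_\infty\delta_j$ in one step. The claim follows by summing, since orbits are monotone on $\mathbb{R}$.

\ref{P3} Let $\lambda>1$. Clearly $\Gamma_{pn}\ge\lambda^n$. We claim that $g'\le\lambda+C|\varphi|$. By compactness it suffices to check this locally. It is clear near points with $\varphi\ne0$ or $g'<\lambda$. Any other point is a simple zero of $\varphi$ at which $g'=\lambda$, so it holds there too. Since $\sum_j|\varphi(y_j)|\le2\pi$, we get $d_n\le\lambda^n\ee^{2\pi C}$.

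Let $\lambda\le1$ and $g\ne\id$. The bound is that of \cite{PS}, and we give a direct proof that allows $g'<1$ at some fixed points. At fixed points, $d_n\le1$. Otherwise, after a reflection, $y$ lies in an arc $(\alpha,\omega)$ between fixed points on which $\varphi>0$. Then $\varphi'(\alpha)=0$. Put $M=\|g''\|_\infty$. If $\varphi'(x)=q>0$ in the arc, then $\varphi'(x-r)\ge q-Mr$ for $r\ge0$. Hence $\alpha\le x-q/M$ and $\varphi(x)\ge q^2/2M$. This shows $(\sqrt\varphi)'\le\sqrt{M/2}$, so that $\sqrt{\delta_{j+1}}-\sqrt{\delta_j}\le\sqrt{M/2}\,\delta_j$. It follows that
\begin{equation}
\delta_j^{-1/2}-\delta_{j+1}^{-1/2}\le\sqrt{M/2}.
\end{equation}
This is trivial if $\delta_{j+1}<\delta_j$, and otherwise one divides by $\sqrt{\delta_j\delta_{j+1}}\ge\delta_j$. Summing and using $\delta_n\le2\pi$ gives $\delta_n/\delta_0\le(1+n\sqrt{\pi M})^2$. By \ref{P2}, $d_n\le Cn^2$ uniformly in $y$.

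The last case is Theorem~1 of \cite{Watanabe}: For a $C^2$ circle diffeomorphism without periodic points, $\Gamma_n/n^2\to0$.

\ref{P4} Put $\alpha=0$ and let $I$ lie to its right. From $g(x)=x+ax^{k+1}+O(x^{k+2})$ we get $x^{-k}-g(x)^{-k}=ka+O(x)$. Thus $y_{-j}\sim(kaj)^{-1/k}$ and $\delta_{-j}\sim a(kaj)^{-s}$, uniformly on $J$. With the definition of $X$, this is the first claim in \eqref{orbit}. Since $|Ng(x)|\le Cx^{k-1}$, we also get $|\eta_{-j}|\le Cj^{-(k-1)/k-s}=Cj^{-2}$. If $g'(\omega)=1$, the same computation applies to the forward orbit, with the order of $\omega$ in place of $k$. If $g'(\omega)<1$, then $|\eta_j|\le Cd_j$ decays exponentially.

\section{Computation of the crossover function}
\label{App:Crossover}

After a reflection we may assume $\varphi\ge0$ at $b=0$. Differentiating $g_b\circ f_b=f_b\circ g_b$ shows that, from one periodic point $\alpha$ to $f(\alpha)$, the quantity $\partial_bg$ is multiplied by $f'(\alpha)$ and $g''$ is divided by it. Hence $\sigma$ is the same along the orbit. From now on $b=z^2/(\sigma n^2)$, and $g$, $\varphi$, $y_j$, $d_j$, and $\delta_j$ refer to this $b$, while $\alpha$, $a$, and $X$ refer to $b=0$. By \eqref{cocycle},
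\begin{equation}
\label{Esum}
E_{pn}=\int w_n\cT_0-\frac{c}{24\pi}\sum_{j=0}^{n-1}\int w_j\,Sg,\qquad
w_j(y)=(g^j)_*w(y)=\frac{w(y_{-j})}{d_{-j}}.
\end{equation}

First, we find the pointwise limit of $w_j/n^2$. Fix $y$ in an arc and put its left end $\alpha$ at $0$. Since $\sigma=-4a\,\partial_bg(0)$,
\begin{equation}
\label{unfold}
\varphi(x)=ax^2-\frac{z^2}{4an^2}+O\bigl(|x|^3+|x|n^{-2}+n^{-4}\bigr).
\end{equation}
For large $n$ the backward orbit of $y$ is decreasing. Let $Z_j=1/(nay_{-j})$. As long as $y_{-j}$ is small and $Z_j$ stays positive and below a fixed constant, we have $1/n=O(y_{-j})$, and \eqref{unfold} gives
\begin{equation}
Z_{j+1}-Z_j=\frac1n\Bigl[1-\frac{z^2}{4}Z_j^2+O(y_{-j})\Bigr].
\end{equation}
This is an Euler scheme for $Z'=1-z^2Z^2/4$. The solution with $Z(0)=0$ is $Z(r)=(2/z)\tanh(zr/2)$, which is bounded on $[0,1]$ because $z^2>-\pi^2$. Given a small $\epsilon$, fix $l$ such that $0<y_{-l}<\epsilon$ for all large $n$. Then $Z_l=O(1/n)$, and Gronwall's inequality gives $|Z_j-Z(j/n)|\le C\epsilon+o(1)$ for $l\le j\le n$. This estimate also keeps $Z_j$ below $\max Z+1$, as required. Since $\epsilon$ is arbitrary, for $j/n\to r\in(0,1]$ we obtain
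\begin{equation}
n^2\delta_{-j}\to\frac1a\Bigl[\frac1{Z(r)^2}-\frac{z^2}4\Bigr]=\frac{z^2}{4a\sinh^2(zr/2)}.
\end{equation}
By Property~\ref{P2}, $\delta_{-j}/d_{-j}$ equals $\delta_{-l}/d_{-l}$ up to a factor $\ee^{O(\epsilon)}$. Letting $n\to\infty$ and then $l\to\infty$ shows that it tends to $X(y)$. Hence
\begin{equation}
\label{wlimit}
\frac{w_j(y)}{n^2}\to w(\alpha)\,a\,X(y)\,\frac{4\sinh^2(zr/2)}{z^2}.
\end{equation}

Second, we bound $w_j/n^2$ uniformly. Since $\varphi\ge-Cn^{-2}$, we can fix $M$ such that $\psi=\varphi+Mn^{-2}$ satisfies $\psi\ge\max(|\varphi|,n^{-2})$. As $\psi$ is positive with bounded second derivative, $|\varphi'|=|\psi'|\le C\sqrt\psi\le Cn\psi$. Taylor's formula gives
\begin{equation}
g'\psi-\psi\circ g=Mn^{-2}\varphi'+O(\varphi^2)\le C\bigl(n^{-1}+|\varphi|\bigr)\psi.
\end{equation}
Also $\psi\le C\,\psi\circ g$, because $|\varphi|\le C|\varphi\circ g|$. Thus $g'\le(\psi\circ g/\psi)\exp(C/n+C|\varphi|)$. Multiplying along an orbit, we get for $j\le n$
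\begin{equation}
(g^j)'(x)\le\frac{\psi(g^j(x))}{\psi(x)}\exp\bigl(C+C|g^j(x)-x|\bigr)\le Cn^2.
\end{equation}
Here $|g^j(x)-x|\le4\pi$, since by the first step $g^j$ moves the point $y_{-j}$ by less than $2\pi$. So $w_j\le Cn^2$.

The first term in \eqref{Esum} is therefore $O(n^2)$. For the second we use \eqref{wlimit} and dominated convergence in $(r,y)$. This gives
\begin{equation}
\lim_{n\to\infty}\frac{E_{pn}}{n^3}=\kappa_0\int_0^1\dd r\,\frac{4\sinh^2(zr/2)}{z^2}=\kappa_0\,\frac{2(\sinh z-z)}{z^3},
\end{equation}
with $\kappa_0$ independent of $z$. Comparing the case $z=0$ with \eqref{cubic} gives $\kappa_0=3\kappa$, which proves Theorem~\ref{T3}.

\section{Proof that regular transitions are generic}
\label{App:Generic}

Fix $\ell/p$ and a Diophantine $t_1/2\pi$. We treat the upper end of the tongue. The lower end is analogous.

\emph{Openness.} If the end is regular, then $B$ attains its maximum at exactly $p$ points, all nondegenerate. The function $B$ depends continuously on $v$ in the $C^\infty$ topology. After a small change of $v$, it thus has at most $p$ maximum points, all nondegenerate. They form a union of periodic orbits, and hence exactly one orbit. This orbit and $g$ depend continuously on $v$. So does $\mu(y)$ at a fixed $y$: By Property~\ref{P2}, the terms with $|j|>l$ in its series sum to at most $C(|y_{-l}-\alpha|+|y_l-\omega|)$, with $C$ locally uniform in $v$. Therefore $\mu(y)\ne0$ persists.

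\emph{Density.} Let $f=f_t$ with $t=\max B$. We first approximate $f$ by arbitrary diffeomorphisms at a regular transition. Choose a periodic orbit $O$ and a smooth $\psi\ge0$ that vanishes exactly on $O$, with $\psi''>0$ there. For small $\epsilon>0$, let $\tilde f=(\id+\epsilon\psi)\circ f$ and $\tilde g=\tilde f^p-2\pi\ell$. Then $\tilde g>g\ge\id$ off $O$. On $O$ we have $\tilde g=\id$, $\tilde g'=1$, and $\tilde g''>g''\ge0$.

Pick an arc $I$ of $\tilde g$. If $\mu\not\equiv0$ on $I$, then $\tilde f$ is at a regular transition. Otherwise $\mu_+=\mu_-$ in \eqref{mupm}, and we make a local perturbation of the kind that is standard for the Mather invariant \cite{Yoccoz95,EN}. Replace $\tilde f$ by $\tilde f\circ h$, where $h\ne\id$ is close to the identity and supported in the interior of $J$. The $p$ arcs are permuted cyclically, so $\tilde g$ becomes $\tilde g\circ h$ on $I$. On $J$, the forward iterates become $\tilde g^j\circ h$ and the backward iterates are unchanged. Let $\Phi$ be an increasing solution of $N\Phi=\mu_+$ on $J$. The new $\mu$ equals $N(\Phi\circ h)-N\Phi$. If it vanished, $\Phi\circ h$ would be an affine function of $\Phi$. This would force $h=\id$, since $h$ fixes both ends of $J$. So the new $\tilde f$ is at a regular transition.

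It remains to realize $\tilde f$ by a two-step drive. We use the local conjugacy theorem \cite{Moser,Herman}: If diffeomorphisms $G_i$ converge in $C^\infty$ to a Diophantine rotation $R$ and have the same rotation number as $R$, then $G_i=H_i^{-1}\circ R\circ H_i$ with $H_i\to\id$ in $C^\infty$.

Consider $G=\phi^{-t-r}\circ\tilde f$. For $\tilde f=f$ it equals $\phi^{-r}\circ R$, whose rotation number is below $t_1/2\pi$ for $r>0$ and above it for $r<0$. By continuity of the rotation number, as $\tilde f\to f$ we can choose $r\to0$ such that $G$ has rotation number $t_1/2\pi$. Then $G=H^{-1}\circ R\circ H$ with $H\to\id$, and
\begin{equation}
H\circ\tilde f\circ H^{-1}=(H\circ\phi^{t+r}\circ H^{-1})\circ R.
\end{equation}
This is the two-step map with velocity $H_*v$ and durations $(t_1,t+r)$. By Sec.~\ref{Sec:K} it is at a regular transition, and this is the upper end of the tongue because $\tilde g\ge\id$. Since $H_*v\to v$, density follows.

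\section{Analytical results for a localized defect}
\label{App:Defect}

Take $v_1=1$ and $v=1+\beta\cos x$ with $0<\beta<1$, which is Ex.~1 of \cite{LM}. Choose $(t_1,t_2)$ such that $f$ is a parabolic M\"obius transformation with fixed point $\alpha$. This requires $t_1\notin2\pi\mathbb{Z}$. In a coordinate $\xi\propto\cot[(x-\alpha)/2]$, the map is $\xi\mapsto\xi+1$, and $A_n\asymp n^2$.

Now replace $v$ by $h_*v$, where $h\ne\id$ is supported in a short closed arc $\Delta$. This describes any defect inside $\Delta$ that preserves the crossing time $\int_\Delta1/v$. The new map is $h\circ f\circ\hat h$, where $\hat h=R^{-1}\circ h^{-1}\circ R$ is supported in $\Delta-t_1$. Suppose that $\Delta$ and $\Delta-t_1$ avoid $\alpha$, and that $\xi$ modulo $1$ maps them injectively onto disjoint arcs. Since $\xi(x)-\xi(x-t_1)$ is meromorphic and nonconstant, this holds for all short enough arcs around any $x$ outside a countable set.

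Each orbit then meets at most one of the two supports, and it does so at most once. Thus $\alpha$ is still the only fixed point, and the map is unchanged near it. Choose $J$ upstream of both supports, where $X=|\dd x/\dd\xi|$. By \eqref{conj}, the one-form $\mu\,\dd x$ can be computed in the coordinate $\xi$, since $x''(\xi)/x'(\xi)\to0$ as $|\xi|\to\infty$ and the iterates have bounded $\xi$-derivatives. The translations do not contribute, and we obtain
\begin{equation}
K=\int_{\mathbb{R}}\dd\xi\,\bigl[Nh(\xi)^2+N\hat h(\xi)^2\bigr]>0,
\end{equation}
where $h$ and $\hat h$ are written in the coordinate $\xi$. An arbitrarily weak defect of this kind therefore leaves the system at the transition, but changes its energy growth from $n^2$ to the cubic law \eqref{cubic}.

\begin{thebibliography}{99}
\bibitem{DR} L. D'Alessio and M. Rigol, Phys. Rev. X \textbf{4}, 041048 (2014).
\bibitem{LDM} A. Lazarides, A. Das, and R. Moessner, Phys. Rev. E \textbf{90}, 012110 (2014).
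\bibitem{PPHA} P. Ponte, Z. Papi\'c, F. Huveneers, and D. A. Abanin, Phys. Rev. Lett. \textbf{114}, 140401 (2015).
\bibitem{ARH} D. A. Abanin, W. De Roeck, and F. Huveneers, Phys. Rev. Lett. \textbf{115}, 256803 (2015).
\bibitem{WW} X. Wen and J.-Q. Wu, \emph{Floquet conformal field theory}, arXiv:1805.00031.
\bibitem{FGVW1} R. Fan, Y. Gu, A. Vishwanath, and X. Wen, Phys. Rev. X \textbf{10}, 031036 (2020), arXiv:1908.05289.
\bibitem{LCTTNC} B. Lapierre, K. Choo, C. Tauber, A. Tiwari, T. Neupert, and R. Chitra, Phys. Rev. Research \textbf{2}, 023085 (2020).
\bibitem{WFVG} X. Wen, R. Fan, A. Vishwanath, and Y. Gu, Phys. Rev. Research \textbf{3}, 023044 (2021), arXiv:2006.10072.
\bibitem{MLM} L.-H. Mo, B. Lapierre, and Q. Miao, \emph{Observing conformal Floquet dynamics on a digital quantum processor}, arXiv:2605.27530.
\bibitem{LM} B. Lapierre and P. Moosavi, \emph{Geometric approach to inhomogeneous Floquet systems}, Phys. Rev. B \textbf{103}, 224303 (2021), arXiv:2010.11268.
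\bibitem{FGVW2} R. Fan, Y. Gu, A. Vishwanath, and X. Wen, \emph{Floquet conformal field theories with generally deformed Hamiltonians}, SciPost Phys. \textbf{10}, 049 (2021), arXiv:2011.09491.
\bibitem{LP} R. de la Llave and N. P. Petrov, Phys. Rev. E \textbf{59}, 6637 (1999), arXiv:physics/9810016.
\bibitem{Petrov} N. P. Petrov, \emph{Dynamical Casimir effect in a periodically changing domain: A dynamical systems approach}, arXiv:quant-ph/0408010.
\bibitem{Martin} I. Martin, Ann. Phys. \textbf{405}, 101 (2019), arXiv:1809.02621.
\bibitem{GW} R. Goodman and N. R. Wallach, J. Funct. Anal. \textbf{63}, 299 (1985).
\bibitem{FH} C. J. Fewster and S. Hollands, Rev. Math. Phys. \textbf{17}, 577 (2005).
\bibitem{GLM} K. Gawedzki, E. Langmann, and P. Moosavi, J. Stat. Phys. \textbf{172}, 353 (2018).
\bibitem{BFP} J. Balog, L. Feh\'er, and L. Palla, Int. J. Mod. Phys. A \textbf{13}, 315 (1998), arXiv:hep-th/9703045.
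\bibitem{PS} L. Polterovich and M. Sodin, \emph{A growth gap for diffeomorphisms of the interval}, J. Anal. Math. \textbf{92}, 191 (2004).
\bibitem{Borichev} A. Borichev, Geom. Funct. Anal. \textbf{14}, 941 (2004).
\bibitem{DN} L. Dinamarca Opazo and A. Navas, \emph{Exact quadratic growth for the derivatives of iterates of interval diffeomorphisms with only parabolic fixed points}, arXiv:2406.11587.
\bibitem{Watanabe} N. Watanabe, \emph{Growth sequences for circle diffeomorphisms}, Geom. Funct. Anal. \textbf{17}, 320 (2007), arXiv:math/0602447.
\bibitem{Yoccoz95} J.-C. Yoccoz, \emph{Petits diviseurs en dimension 1}, Ast\'erisque \textbf{231} (1995).
\bibitem{EN} H. Eynard-Bontemps and A. Navas, \emph{Mather invariant, distortion, and conjugates for diffeomorphisms of the interval}, arXiv:1912.09305.
\bibitem{GR} A. Glutsyuk and L. Rybnikov, \emph{On families of differential equations on two-torus with all phase-lock areas}, arXiv:1505.06975.
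\bibitem{Herman} M. R. Herman, Publ. Math. IH\'ES \textbf{49}, 5 (1979).
\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, 1995).
\bibitem{Yoccoz84} J.-C. Yoccoz, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{17}, 333 (1984).
\bibitem{Moser} J. Moser, Ann. Scuola Norm. Sup. Pisa \textbf{20}, 499 (1966).
\end{thebibliography}

\end{document}
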